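# When Any Test Can Detect Equilibrium Distributions of Finite N-Body Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The velocity distribution of an isolated ideal gas of $N$ particles approaches the Gaussian as $N$ grows. We determine, to within one observation for large $N$ and in every dimension, the smallest sample with which any test can tell the two apart. In one dimension, with $u=z_{1-\alpha}$ and $v=z_{1-\beta}$ the normal quantiles of the level and the power, it is

$$\Big\lceil \tfrac23\big[(N-1)u+(N-4)v\big]^2+\tfrac19\big(u^2+107uv-155v^2\big)+41+O(N^{-1})\Big\rceil .$$

Not knowing the drift and the temperature costs $7+8v^2+o(1)$ further observations before rounding. An explicit moment test that does not use $N$ attains this bound. We also show that the known heuristic scaling law is not the detection limit, and that recording $k$ particles at once reduces the number of observations to order $(N/k)^2$.

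## 1 Introduction

The Maxwell–Boltzmann law describes an isolated gas only in the thermodynamic limit. With $N$ particles and fixed energy, the velocity of one particle has a compactly supported distribution, which also maximises the Havrda–Charvát entropy [1]. In one dimension and at unit variance, its density is proportional to $(1-x^2/N)_+^{(N-3)/2}$.

How many observations reveal that $N$ is finite? Shim [2] simulated the Kolmogorov–Smirnov (KS), Anderson–Darling (AD), Cramér–von Mises (CvM), Jarque–Bera (JB) and Shapiro–Wilk tests. From the excess kurtosis he proposed the heuristic rule

$$n\gtrsim\tfrac23\,(z_{1-\alpha/2}+z_{1-\beta})^2(N+2)^2 .\tag{1}$$

He later built a Stein-type test with the finite-$N$ law as its null hypothesis, and compared its simulated power with the Sanov rate [3]. Neither rule (1) nor the Sanov rate gives the smallest sample size at prescribed level and power.

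Some ingredients of an answer are known. Diaconis and Freedman [4] bounded the distance from a spherical marginal to the Gaussian, and Chen and Huang [5] give the sharp first-order term for one coordinate. The sample complexity of testing two simple hypotheses is known up to constant factors [6]. Kurtosis is a classical locally optimal statistic for testing normality [7–9]. Standard local asymptotic theory therefore supplies the leading $N^2$ term, but leaves an error of $o(N^2)$ observations.

The present paper reduces that error to rounding. In every dimension we

1. find the minimal sample size over all tests, and
2. find it again when the mean and scale are unknown, together with a test that attains it.

Counting extra observations in this way is the deficiency viewpoint of Hodges and Lehmann [10]. The principle that an efficient test loses power in proportion to a conditional variance comes from higher-order testing theory [11, 12]. We prove the version needed here, where the support depends on $N$.

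## 2 Testing Procedure

### 2.1 Target distribution

Let the velocities of $N$ particles in $D$ dimensions be uniform on the sphere of radius $\sqrt{DN}$. One observation $X\in\mathbb R^d$, $d=Dk$, records the velocities of $k$ particles. We have $n$ independent observations. The setting of [2] is $D=k=1$. Put

$$a=\frac d2,\quad b=a+1,\quad m=\frac{DN}2,\quad w=m-b,\quad \theta=\frac1m,\quad Y=\frac{|X|^2}2,$$

and assume $w>1$. Let $P$ be the law of $X$ and let $Q=\mathcal N(0,I_d)$. The same letters denote the laws of the whole sample.

Under $Q$ we have $Y\sim\mathrm{Gamma}(a)$, and under $P$ we have $Y/m\sim\mathrm{Beta}(a,m-a)$. The likelihood ratio is

$$L=\frac{dP}{dQ}=\frac{\Gamma(m)}{\Gamma(m-a)\,m^a}\Big(1-\frac Ym\Big)_+^{w}e^{Y},\qquad \ell=\ln L.\tag{2}$$

We use the monic Laguerre polynomials, defined by $p_0=1$, $p_1=y-a$ and

$$p_{j+1}=(y-a-2j)\,p_j-j(j+a-1)\,p_{j-1}.$$

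They are orthogonal under $Q$, with $E_Qp_j^2=j!\,a(a+1)\cdots(a+j-1)$. In particular $p_2=y^2-2by+ab$ has variance $\sigma^2=2ab$.

### 2.2 Test structure

Fix $\alpha,\beta>0$ with $\alpha+\beta<1$, and set

$$u=z_{1-\alpha},\qquad v=z_{1-\beta},\qquad \delta=u+v>0 .$$

We compare three sample sizes.

**Known mean and scale.** $n^*$ is the least $n$ for which some test has size at most $\alpha$ under $Q$ and power at least $1-\beta$ under $P$.

**Unknown mean and scale.** $n^\dagger$ is the least $n$ for which a single test meets both requirements for the data $\mu+\omega X_i$, for all $\mu\in\mathbb R^d$ and $\omega>0$.

**Moment tests.** Standardise the sample by $W_i=(X_i-\bar X)/\hat\omega$, where $\hat\omega^2=(nd)^{-1}\sum_i|X_i-\bar X|^2$. For fixed $\lambda\in\mathbb R$ define

$$\hat A_j=\frac1{\sqrt n}\sum_{i=1}^np_j\big(|W_i|^2/2\big),\qquad T_\lambda=-\hat A_2-\frac{\lambda}{\sqrt n}\hat A_3 .$$

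Reject normality for large $T_\lambda$, at exact size $\alpha$. The critical value does not depend on $N$, $\mu$ or $\omega$. Let $n_\lambda$ be the least $n$ at which this test has power at least $1-\beta$. The choice $\lambda=0$ is the one-sided kurtosis test.

## 3 Sample-Size Results

We address four questions: *(i)* How many observations are necessary? *(ii)* Which practical test needs the fewest? *(iii)* What do the standard tests lose? *(iv)* Does recording several particles at once help? Proofs are in Section 4.

### 3.1 The detection limit

**Theorem 1.** *Fix $D,k,\alpha,\beta$. As $N\to\infty$, $n^*=\lceil\nu+O(N^{-1})\rceil$, where*

$$\nu=\frac2{ab}\Big\{\Big[\delta(m+1)-\frac{(a+4)(u+2v)}3\Big]^2+\frac{C}{18}\Big\},\tag{3}$$

$$C=3(1-a-a^2)u^2+(67+29a-5a^2)uv-3(29+19a+a^2)v^2+215+121a+5a^2 .$$

*For $D=k=1$ this reads*

$$\nu=\tfrac23\big[(N-1)u+(N-4)v\big]^2+\tfrac19\big(u^2+107uv-155v^2\big)+41.\tag{4}$$

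Rule (1) thus differs from the true limit in both its leading constant and its shift. At 50% power, for example, the correct shift is $N-1$ rather than $N+2$. Interchanging $\alpha$ and $\beta$ gives the limit for the reversed problem of [3], in which $P$ is the null hypothesis.

### 3.2 Unknown drift and temperature

**Theorem 2.** *Put $\lambda_*=4\delta/(3\sigma)$ and*

$$\Delta(\lambda)=5+\frac{2+8v^2}{d}+\frac32(d+4)(\lambda-\lambda_*)^2 .$$

*Under the assumptions of Theorem 1,*

$$n_\lambda=\lceil\nu+\Delta(\lambda)+o(1)\rceil,\qquad n^\dagger=\lceil\nu+\Delta(\lambda_*)+o(1)\rceil .$$

For $d=1$, write $g_j=n^{-1}\sum_iW_i^j$. The optimal choice $\lambda_*$ rejects for small values of

$$g_4-3+\Big(\frac23\Big)^{3/2}\frac{\delta}{\sqrt n}\,(g_6-15g_4+30),\tag{5}$$

and $\Delta(\lambda_*)=7+8v^2$. Dropping the second term of (5) costs another $80\delta^2/9$ observations.

**Table 1.** The formulas for $D=k=1$ and $\alpha=0.05$, rounded to the nearest integer. Asymptotic remainders are omitted.

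| $N$ | Power | Rule (1) | $\nu$ | $\nu+\Delta(\lambda_*)$ | $\nu+\Delta(0)$ |
|---|---|---|---|---|---|
| 20 | 50% | 1240 | 692 | 699 | 723 |
| 20 | 90% | 3390 | 1824 | 1844 | 1920 |
| 50 | 50% | 6925 | 4372 | 4379 | 4403 |
| 50 | 90% | 18941 | 13021 | 13041 | 13117 |

### 3.3 Power of the standard tests

Let $\Phi$ and $\varphi$ denote the standard normal distribution function and density.

**Proposition 3.** *Let $D=k=1$, $N\to\infty$ and $3n/(2N^2)\to s^2$ with $s>0$. The best attainable power tends to $\Phi(s-u)$. The limiting powers of JB, and of KS, CvM and AD against $\mathcal N(0,1)$, are at most*

$$\Phi(s-z_{1-\alpha/2})+\Phi(-s-z_{1-\alpha/2})<\Phi(s-u).\tag{6}$$

*Under $P$, the JB statistic converges to a $\chi^2_2$ law with noncentrality $s^2$.*

Setting the first term of (6) equal to $1-\beta$ recovers (1) to leading order. The heuristic therefore approximates a ceiling for tests that ignore the sign of the deviation.

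At $\alpha=0.05$, the tabulated noncentralities of a $\chi^2_2$ test for 50% and 90% power are $4.96$ and $12.65$, whereas $\delta^2$ equals $2.71$ and $8.56$. Asymptotically, JB needs $1.83$ and $1.48$ times the minimal sample.

### 3.4 Several particles at once

**Proposition 4.** *Let $M=DN>d+4$ and $J=(1-\beta)\ln\frac{1-\beta}{\alpha}+\beta\ln\frac{\beta}{1-\alpha}$. Then*

$$J\,\frac{M(M-d-4)}{d(d+2)}\le n^*\le\Big\lceil\frac{2(M+2)^2}{d(d+2)}\Big(\alpha^{-1/2}+(m/w)^{1/4}\beta^{-1/2}\Big)^2\Big\rceil .$$

These bounds are non-asymptotic. They show that $n^*$ has order $(N/k)^2$ uniformly over $d+4\le M/2$. The total number of recorded velocities, $kn^*$, falls from order $N^2$ at $k=1$ to order $N$ when $k$ is proportional to $N$.

## 4 Theoretical Derivation

### 4.1 Regularity of the likelihood ratio

The ratio (2) is largest at $Y=b$. There it equals $F(m)/F(w)$, where $F(x)=\Gamma(x+1)e^xx^{-x}$. By Binet's formula $F(x)/\sqrt x$ is decreasing, so

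$$L\le\sqrt{m/w}.\tag{7}$$

For $y\le m/2$,

$$\ell(y)=c(\theta)+\sum_{j\ge1}\theta^j\Big(\frac{b\,y^j}j-\frac{y^{j+1}}{j+1}\Big),\qquad c(\theta)=-\frac{ab}2\theta+O(\theta^2).\tag{8}$$

Stopping after the $j$th term leaves an error $O(\theta^{j+1}(1+y)^{j+2})$.

On $m/2<y<m$ we have $|\ell|=O(m)\,(1+|\ln(1-y/m)|)$, while the Gamma density is exponentially small in $m$. This range contributes an exponentially small amount to every moment. Hence, on $\{Y<m\}$,

$$m\ell=-p_2/2+O(\theta)\quad\text{in }L^r(Q)\text{ for every finite }r.\tag{9}$$

Equations (7) and (9) give $E_Q(L-1)^2=O(\theta^2)$. For $S=\sum_i\ell(Y_i)$ and $n=O(m^2)$, it follows that

$$E_Qe^{2S}=(1+O(\theta^2))^n=O(1).\tag{10}$$

For $-1\le t\le0$, let $P_t$ have $Q$-density proportional to $L^{1+t}\mathbf 1\{Y<m\}$. Then $P_0=P$, and $P_{-1}$ is exponentially close to $Q$. All these densities are at most $\max L$. By (9), the $j$th cumulant of $\ell$ under $P_t$ is $O(\theta^j)$, uniformly in $t$. Its derivative in $t$ is the next cumulant.

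The cumulants of $\ell$ under $P$ are computed in the Appendix:

$$\begin{aligned}
\kappa_2&=\tfrac12ab\,\theta^2\big[1-2\theta+\tfrac13(a+8)\theta^2\big]+O(\theta^5),\\
\kappa_3&=ab\,\theta^3\big[-(a+4)+(12a+27)\theta\big]+O(\theta^5),\\
\kappa_4&=3ab\,(a^2+17a+31)\,\theta^4+O(\theta^5).
\end{aligned}\tag{11}$$

We use the following bound [13, Ch. VI, Theorem 1]. Consider $n$ independent copies of a standardised variable $\zeta$ with characteristic function $f$. The Edgeworth expansion of their normalised sum through order $1/n$ has uniform error at most an absolute constant times

$$n^{-3/2}E|\zeta|^5+n^{10}\Big(\sup_{|t|\ge1/(12E|\zeta|^3)}|f(t)|+\frac1{2n}\Big)^n .$$

On $[b+1,b+2]$, the derivative of $m\ell$ is $m(b-y)/(m-y)$, which lies in $[-4,-1]$ for large $m$. The density of $Y$ is bounded below there, under both $P_0$ and $P_{-1}$. So the law of $m\ell$ dominates a fixed multiple of a uniform law on an interval of length one. The supremum above is therefore bounded away from $1$, uniformly in $m$.

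Consequently, for $n$ of order $m^2$, the Edgeworth expansion of $S$ holds under both $P$ and $Q$ with error $O(\theta^3)$. So does its Cornish–Fisher inversion at fixed probabilities.

### 4.2 Proof of Theorem 1

By the Neyman–Pearson lemma, the best test rejects for large $S$. Its power $\pi^*(n)$ is nondecreasing in $n$, so it suffices to consider $s=\sqrt{n\kappa_2}\in[\delta/2,2\delta]$. Put

$$r_j=\kappa_j/\kappa_2,\qquad \rho_3=r_3/s,\qquad \rho_4=r_4/s^2 .$$

Under $P$, the first four cumulants of $(S-n\kappa_1)/s$ are $0,1,\rho_3,\rho_4$. By Taylor's formula in $t$, under $P_{-1}$ they are, up to $O(\theta^3)$,

$$-s+\tfrac12\rho_3s^2-\tfrac16\rho_4s^3,\qquad 1-\rho_3s+\tfrac12\rho_4s^2,\qquad \rho_3-\rho_4s,\qquad \rho_4 .$$

Let $t_P$ be the $\beta$-quantile of this variable under $P$, and $t_Q$ its $(1-\alpha)$-quantile under $Q$. The Cornish–Fisher formula gives, up to $O(\theta^3)$,

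$$t_P=-v+\rho_3\frac{v^2-1}6-\rho_4\frac{v^3-3v}{24}+\rho_3^2\frac{2v^3-5v}{36},$$

$$\begin{aligned}
t_Q={}&-s+\frac{\rho_3s^2}2-\frac{\rho_4s^3}6+u\Big(1-\frac{\rho_3s}2+\frac{\rho_4s^2}4-\frac{\rho_3^2s^2}8\Big)\\
&+(\rho_3-\rho_4s+\rho_3^2s)\frac{u^2-1}6+\rho_4\frac{u^3-3u}{24}-\rho_3^2\frac{2u^3-5u}{36}.
\end{aligned}$$

The required power is reached if $t_Q<t_P$ and missed if $t_Q>t_P$. As a function of $s$, the displayed approximation to $t_Q-t_P$ is $\delta-s+O(\theta)$, with derivative $-1+O(\theta)$. It has one zero $s_0$, and the power crosses $1-\beta$ within $O(\theta^3)$ of $s_0$.

Two iterations starting from $s=\delta$ give

$$\frac{s_0}\delta=1+\rho_3\frac{u+2v}6+\rho_4\frac{1-u^2-3uv-3v^2}{24}+\rho_3^2\frac{5u^2+19uv+20v^2-2}{72}+O(\theta^3),$$

with $\rho_3,\rho_4$ evaluated at $s_0$. Substituting their definitions and squaring,

$$s_0^2=\delta^2+r_3\frac{\delta(u+2v)}3+r_4\frac{1-u^2-3uv-3v^2}{12}+r_3^2\frac{4u^2+15uv+16v^2-2}{36}+O(\theta^3).$$

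Since $n=s^2/\kappa_2$, we obtain $n^*=\lceil s_0^2/\kappa_2+O(\theta)\rceil$. By (11),

$$r_3=-2(a+4)\theta+2(10a+19)\theta^2+O(\theta^3),\qquad r_4=6(a^2+17a+31)\theta^2+O(\theta^3),$$

$$\frac1{\kappa_2}=\frac2{ab}\Big(m^2+2m+\frac{4-a}3\Big)+O(\theta).$$

Multiplying and completing the square gives (3), with

$$\begin{aligned}
\frac C{18}={}&\frac{1-a}3\delta^2+(6a+10)\,\delta(u+2v)+\frac{a^2+17a+31}2(1-u^2-3uv-3v^2)\\
&+\frac{(a+4)^2}9(3u^2+11uv+12v^2-2).
\end{aligned}$$

Collecting powers of $u$ and $v$ gives the stated $C$. ∎

For $n=\nu+O(1)$ we have $s-s_0=\delta(n-\nu)/(2n)+o(1/n)$. The same expansions then give

$$\pi^*(n)=1-\beta+\frac{\delta\varphi(v)}{2n}(n-\nu)+o(1/n).\tag{12}$$

### 4.3 Proof of Theorem 2

Take $n=\nu+O(1)$ and put $\varepsilon=n^{-1/2}$. Then $\tau:=\theta\sqrt n=2\delta/\sigma+O(\varepsilon)$.

Call an event *negligible* if its $Q$-probability decays faster than every power of $n$. By (10) and the Cauchy–Schwarz inequality, its $P$-probability does too. Write $Z=\tilde O(\varepsilon^j)$ if $\{|Z|>\varepsilon^{j-\gamma}\}$ is negligible for every $\gamma>0$. A normalised sum of a centred polynomial in $X_i$ has bounded moments of every order, so it is $\tilde O(1)$.

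**Step 1: expansions.** Define

$$A_j=\varepsilon\sum_ip_j(Y_i),\qquad U=\varepsilon\sum_iX_i,\qquad V=\varepsilon\sum_i(Y_i-b)X_i .$$

Under $Q$, the variables $A_1,A_2,A_3$ and the coordinates of $U$ and $V$ are centred and uncorrelated. Their variances are $a$, $\sigma^2$, $6ab(a+2)$, $1$ and $b$, respectively.

Up to a constant, the coefficient of $\theta^2$ in (8) is $-p_3/3-(a+3)p_2/2-bp_1$. Hence $S=c_0+c_1T_*$, where $c_0=O(1)$ and $c_1=\tau(1+(a+3)\theta)/2\to\delta/\sigma$ are deterministic, and

$$T_*=-A_2+\varepsilon R_*+\tilde O(\varepsilon^2),\qquad R_*=-\tau\big(\tfrac23A_3+2bA_1\big).\tag{13}$$

For $\tilde Y_i=|X_i-\bar X|^2/2$, direct expansion gives

$$e_1:=\frac1n\sum_i\tilde Y_i=a+\varepsilon A_1-\tfrac12\varepsilon^2|U|^2,$$

$$e_2:=\frac1n\sum_i\tilde Y_i^2=ab+\varepsilon(A_2+2bA_1)-\varepsilon^2\big(2U\!\cdot\!V+b|U|^2\big)+\tilde O(\varepsilon^3).$$

We have $\hat A_2=\sqrt n\,(a^2e_2/e_1^2-ab)$. Also $\hat A_3=A_3+\tilde O(\varepsilon)$ by Taylor expansion in location and scale, because $E_Q[Xp_3'(Y)]=0$ and $E_Q[Yp_3'(Y)]=E_Q[p_1p_3]=0$. Therefore

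$$T_\lambda=-A_2+\varepsilon R_\lambda+\tilde O(\varepsilon^2),\qquad R_\lambda=2U\!\cdot\!V+\frac baA_1^2+\frac2aA_1A_2-\lambda A_3.\tag{14}$$

**Step 2: rejection boundaries.** Put $\xi=-A_2/\sigma$ and $z=(A_1,A_3,U,V)$. The polynomials summed in $(\xi,z)$, together with $1$, are linearly independent. So some convolution power of their joint law has an absolutely continuous component [14, Lemma 2.2].

By [15, Theorem 19.5], the law of $(\xi,z)$ is then within $o(\varepsilon^2)$ in total variation of its Edgeworth density. This density is the limiting Gaussian density times $1+\varepsilon q_1+\varepsilon^2q_2$, for fixed polynomials $q_1,q_2$. Below, $\mathbb E$ and $\operatorname{Var}$ refer to the Gaussian limit of $z$.

Let $(T,R)$ be either pair in (13)–(14). The function $R(\xi,z)$ is quadratic, and affine in $\xi$. For bounded $t$, outside a negligible event, $\{T>t\}$ lies between the two sets

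$$\Big\{\xi>\frac t\sigma-\frac\varepsilon\sigma R(t/\sigma,z)\pm\varepsilon^{3/2}\Big\}.$$

Integrating the Edgeworth density gives

$$Q(T>t)=1-\Phi(t/\sigma)+\frac\varepsilon\sigma\varphi(t/\sigma)\,\mathbb ER(t/\sigma,z)+\varepsilon q(t)+o(\varepsilon),$$

where the continuous function $q$ is the same for both statistics.

Both tests have size $\alpha$. Their boundaries $\xi_*(z)$ and $\xi_\lambda(z)$ therefore tend to $u$ and satisfy

$$\xi_\lambda(z)-\xi_*(z)=-\frac\varepsilon\sigma(G-\mathbb EG)+o(\varepsilon)(1+|z|^2).\tag{15}$$

Here $G$ is $R_\lambda-R_*$ evaluated at $\xi=u$ and $\tau=2\delta/\sigma$:

$$G=2U\!\cdot\!V+\frac baA_1^2+\frac{4bv}\sigma A_1+(\lambda_*-\lambda)A_3 .$$

These four terms are uncorrelated in the Gaussian limit, so

$$\operatorname{Var}G=8ab+2b^2+8bv^2+6ab(a+2)(\lambda-\lambda_*)^2=\sigma^2\Delta(\lambda).$$

**Step 3: loss of power.** Let $c$ be the critical value of $S$. Since $S\Rightarrow\mathcal N(-\delta^2/2,\delta^2)$ under $Q$, we have $c\to\delta u-\delta^2/2$. Because the sizes agree, the power $\pi_\lambda$ of the moment test satisfies

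$$\pi^*-\pi_\lambda=E_Q\big[\,|e^S-e^c|\,;\ \text{the two tests disagree}\big].$$

Up to a negligible event and strips of width $O(\varepsilon^{3/2})$, the tests disagree when $\xi$ lies between $\xi_*(z)$ and $\xi_\lambda(z)$. There and on the strips,

$$|e^S-e^c|=e^cc_1\sigma\,|\xi-\xi_*(z)|+O(\varepsilon^{3/2})=\tilde O(\varepsilon).$$

The strips, this remainder and the Edgeworth error each contribute $o(\varepsilon^2)$. Integrate first over $\xi$, then use (15) and dominated convergence in $z$. Since $e^{\delta u-\delta^2/2}\varphi(u)=\varphi(v)$,

$$\pi^*-\pi_\lambda=\frac{\delta\varphi(v)}2\,\frac{\varepsilon^2\operatorname{Var}G}{\sigma^2}+o(\varepsilon^2).$$

Combining this with (12),

$$\pi_\lambda(n)=1-\beta+\frac{\delta\varphi(v)}{2n}\big(n-\nu-\Delta(\lambda)+o(1)\big).\tag{16}$$

As $n_\lambda\ge n^*$, this proves the formula for $n_\lambda$.

**Step 4: optimality.** Clearly $n^*\le n^\dagger\le n_{\lambda_*}$. By the Hunt–Stein theorem [16, §8.5], the largest worst-case power over $(\mu,\omega)$ is attained by a test invariant under translations and dilations. Such a test is a function of $W=(W_1,\dots,W_n)$, whose likelihood ratio is $\Lambda=E_Q[e^S\mid W]$.

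Put $\tilde A=\sqrt n\,(e_1-a)$ and $\hat V=\varepsilon\sum_i(|W_i|^2/2-b)W_i$. Then $\tilde A=A_1+\tilde O(\varepsilon)$. Also $\hat V=V+\tilde O(\varepsilon)$, since the location and scale derivatives of $(Y-b)X$ have mean zero. Writing $T=T_{\lambda_*}$, equations (13)–(14) give

$$T_*=T-\varepsilon\hat R+\tilde O(\varepsilon^2),\qquad \hat R=2U\!\cdot\!\hat V+\frac ba\tilde A^2+\tilde A\Big(\frac2a\hat A_2+2b\tau\Big).$$

Under $Q$, the variables $W$, $U$ and $\tilde A$ are independent, and $ne_1\sim\mathrm{Gamma}(a(n-1))$. Thus $E_Q[\hat R\mid W]=b+\tilde O(\varepsilon)$.

Now take conditional expectations in $e^S=e^{c_0+c_1T}\big(1-\varepsilon c_1\hat R+\tilde O(\varepsilon^2)\big)$. The exceptional event is controlled by (10) and the Cauchy–Schwarz and Markov inequalities. We obtain

$$\Lambda=e^{c_0+c_1T}\big(1-\varepsilon c_1b+\tilde O(\varepsilon^2)\big)+\tilde O(\varepsilon^2).\tag{17}$$

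Let $t$ be the critical value of $T$, and set $h=e^{c_0+c_1t}(1-\varepsilon c_1b)$. Every invariant test $\eta$ of size at most $\alpha$ satisfies

$$E_P\eta-\pi_{\lambda_*}\le E_Q\big[(\Lambda-h)(\eta-\mathbf 1\{T>t\})\big]\le E_Q\big[\,|\Lambda-h|\,;\ (\Lambda-h)(T-t)\le0\big].$$

On the last event, (17) forces both $\Lambda-h$ and $T-t$ to be $\tilde O(\varepsilon^2)$. By Step 2 the event has probability $O(\varepsilon^{3/2})$. Since $E_Q\Lambda^2=O(1)$ controls the negligible part, the right side is $o(\varepsilon^2)$.

The best invariant power therefore obeys (16) with $\lambda=\lambda_*$, which gives $n^\dagger$. ∎

### 4.4 Proofs of the propositions

**Proposition 3.** Under $Q$, Sections 4.1 and 4.2 give $S=s\xi-s^2/2+o_Q(1)$, with $\xi=-A_2/\sigma$ asymptotically standard normal. This yields the optimal power $\Phi(s-u)$.

Up to $o_Q(1)$, each of the four statistics is a norm, or a squared norm, of a normalised sum. That sum converges jointly with $\xi$ to a centred Gaussian element. This follows from Donsker's theorem for KS, from the Hilbert-space central limit theorem for CvM and AD, and from the bivariate one for JB.

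By Le Cam's third lemma [16, Ch. 12], the limiting power is $E[\mathbf 1_{\mathcal R}\,e^{s\xi-s^2/2}]$, where the rejection event $\mathcal R$ has probability $\alpha$. This event is unchanged when the Gaussian element and $\xi$ both change sign, so $e^{s\xi}$ may be replaced by $\cosh(s\xi)$. The expectation is then largest for $\mathcal R=\{|\xi|>z_{1-\alpha/2}\}$, which gives the left side of (6). The inequality in (6) is strict by uniqueness in the Neyman–Pearson lemma.

Finally, $\mathrm{JB}=\xi^2+\xi_3^2+o_Q(1)$, where the normalised skewness $\xi_3$ is asymptotically standard normal and independent of $\xi$. Under $P$ only $\xi$ is shifted, by $s$. ∎

**Proposition 4.** We have $\ell'(y)=1-w/(m-y)$. The Gaussian logarithmic Sobolev inequality [17], $E_P\ell\le\frac12E_P|\nabla_x\ell|^2$, and Beta integrals give

$$E_P\ell\le E_P\big[Y\ell'(Y)^2\big]=a-2a+\frac{aw(m-1)}{m(w-1)}=\frac{d(d+2)}{M(M-d-4)} .$$

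By the data-processing inequality, a successful test requires $nE_P\ell\ge J$. This is the lower bound.

Under $Q$, $p_2(Y)$ has mean zero and variance $2ab$. Under $P$ it has mean $-ab/(m+1)$ and, by (7), variance at most $2ab\sqrt{m/w}$. Reject when its sample mean is below $-\sqrt{2ab/(n\alpha)}$. By Chebyshev's inequality, both error requirements hold once

$$\frac{ab}{m+1}\ge\sqrt{\frac{2ab}n}\,\Big(\alpha^{-1/2}+(m/w)^{1/4}\beta^{-1/2}\Big).$$

This is the upper bound. ∎

## 5 Conclusion

We have replaced the heuristic scaling rule for finite-$N$ equilibrium distributions by a proved limit over all tests. There are three main findings.

1. **The minimal sample size is explicit.** For large $N$, equation (3) fixes it to within one observation in every dimension.
2. **Unknown drift and temperature have a bounded cost.** The optimal cost is $5+(2+8v^2)/d$ observations, and a test built from the fourth and sixth moments attains it.
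3. **Standard practice uses more data than necessary.** KS, CvM, AD and JB all lose at least a constant factor. Recording one particle at a time instead of $k$ multiplies the number of velocities needed by a factor of order $k$.

**Practical takeaway.** When the suspected departure from normality is a finite-size effect, use the one-sided statistic (5). Plan for $\nu+7+8v^2$ observations, with $\nu$ from (4).

**Outlook.** The remainders in Theorems 1 and 2 are not given explicit constants, so at a specified small $N$ only Proposition 4 is a guarantee. The Shapiro–Wilk test is subject to the lower bound $n^\dagger$, but its own limiting power is not derived here. Explicit remainders and time-correlated observations are natural next steps.

## Appendix

We derive (11). Under $P$, $\ell=\text{const}+mB+w\ln(1-B)$, where $B\sim\mathrm{Beta}(a,q)$ and $q=m-a$. Differentiating a joint cumulant in $q$ adds one copy of $\ln(1-B)$ to it. With $\psi$ the digamma function, this gives

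$$\kappa_2=\frac{a(m-a)}{m+1}-\frac{2aw}m+w^2\big[\psi'(m-a)-\psi'(m)\big],$$

$$\kappa_3=\frac{2a(m-a)(m-2a)}{(m+1)(m+2)}+3w\Big[\frac{2a^2}m-\frac{ab(2m+1)}{(m+1)^2}\Big]+\frac{6aw^2}{m^2}+w^3\big[\psi''(m-a)-\psi''(m)\big].$$

The polygamma differences have asymptotic expansions in $\theta$ whose coefficients are polynomials in $a$. They may therefore be computed for integer $a$, where they equal $\sum_{j=1}^a(m-j)^{-2}$ and $-2\sum_{j=1}^a(m-j)^{-3}$. Table 2 expands each term. Summing the rows of each cumulant gives the first two lines of (11).

**Table 2.** Coefficients in the expansions of the successive terms of $\kappa_2$ and $\kappa_3$.

| Term | $1$ | $ab\theta$ | $ab\theta^2$ | $ab\theta^3$ | $ab\theta^4$ |
|---|---|---|---|---|---|
| $\kappa_2$, first | $a$ | $-1$ | $1$ | $-1$ | $1$ |
| $\kappa_2$, second | $-2a$ | $2$ | $0$ | $0$ | $0$ |
| $\kappa_2$, third | $a$ | $-1$ | $-1/2$ | $0$ | $(a+2)/6$ |
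| $\kappa_3$, first | $2a$ | $-6$ | $4a+14$ | $-12a-30$ | $28a+62$ |
| $\kappa_3$, second | $-6a$ | $15$ | $-9a-21$ | $12a+27$ | $-15a-33$ |
| $\kappa_3$, third | $6a$ | $-12$ | $6a+6$ | $0$ | $0$ |
| $\kappa_3$, fourth | $-2a$ | $3$ | $1-a$ | $-a-1$ | $-a-2$ |

By (9) and $E_Q(L-1)^2=O(\theta^2)$, the cumulant $\kappa_4$ equals $\theta^4/16$ times the fourth $Q$-cumulant of $p_2$, up to $O(\theta^5)$. The recurrence of Section 2.1 gives

$$p_2^2=p_4+8p_3+4(a+4)p_2+8bp_1+2ab .$$

By orthogonality,

$$E_Qp_2^4-3(2ab)^2=48ab\,(a^2+17a+31),$$

which gives the last line of (11).
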